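# Exact Lifshitz tails on fractals, and non-existence of the Lifshitz constant on the Sierpiński gasket

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study alloy-type random Schrödinger operators, local and non-local, on unbounded nested fractals and Sierpiński carpets. We prove an asymptotically sharp variational formula for the Lifshitz tail of the integrated density of states. Under regular variation it gives the exact leading term, in which the Euclidean Lifshitz constant is replaced by a continuous log-periodic function. For the Laplacian and the massive relativistic operators on the Sierpiński gasket and the Vicsek set, with for example Bernoulli or uniform couplings, this function is not constant.

## 1. Introduction

### 1.1 Previous results

Balsam, Kaleta, Olszewski and Pietruska-Pałuba [1] consider

$$H=\phi(-\mathcal L)+V,\qquad V(x)=\sum_v\xi_vW(x,v),$$

on an unbounded nested fractal of dimension $d$ and walk dimension $d_w$. Here $\phi(x)\asymp x^{\alpha/d_w}$ near $0$ and the $\xi_v\ge0$ are i.i.d. Put

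$$F(s)=\mathbb P(\xi_v\le s),\qquad G(s)=-\log F(s),\qquad G(\infty)=0 .$$

Their main theorem says that the integrated density of states (IDS) $\mathcal N$ satisfies, for small $\lambda$,

$$c\,\lambda^{-d/\alpha}G(C\lambda)\le-\log\mathcal N(\lambda)\le C\lambda^{-d/\alpha}G(c\lambda).\tag{1}$$

It assumes a planar fractal with the good labeling property, a finite-range $W$ compatible with the folding maps, and an $F$ that is continuous near $0$.

Bounds of this type for Poisson potentials were proved in [13, 14, 10] and most recently in [2]. For Ahlfors regular graphs see [15]. These results determine $\log\mathcal N$ at best up to constant factors. To my knowledge, exact leading terms were known in Euclidean space and on $\mathbb Z^d$ (for example [7, 6, 11]), but on no fractal.

### 1.2 Setting

**The space.** Let $K\subset\mathbb R^D$ be the attractor of maps $x\mapsto x/L+\nu_i$ with $\nu_1=0$. Put $K_n=L^nK$ and $X=\bigcup_nK_n$. We treat two cases.

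- $K$ is a nested fractal. Then $\partial K$ is its set of essential fixed points and $\partial X=\{0\}$.
- $K$ is a generalized Sierpiński carpet [4, 5]. Then $\partial K=K\cap\partial[0,1]^D$ and $\partial X=X\cap\{x_1\cdots x_D=0\}$.

As in [1], $X$ is a union of translates of $K_n$, called *$n$-cells*. For a cell $Q$ write $Q^\circ=Q\setminus\partial Q$. Distinct $n$-cells meet only in their boundaries. Every bounded subset of $X\setminus\partial X$ lies in some $K_n^\circ$. The Hausdorff measure $\mu$, normalized by $\mu(K)=1$, satisfies $\mu(B(x,r))\asymp r^d$ and $\mu(\partial K)=0$. Integrals are taken with respect to $\mu$, and $\|\cdot\|$ is the $L^2$ norm.

Let $\mathcal L$, $\mathcal E$, $P_t$, $p_t$ be the generator, Dirichlet form, semigroup and heat kernel of Brownian motion on $X$. This is a conservative symmetric diffusion, invariant under $(x,t)\mapsto(Lx,L^{d_w}t)$. A translation between open sets that respects the cell structure preserves the killed process. Moreover, for some $\theta>0$,

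$$p_t(x,y)\le Ct^{-d/d_w},\qquad \mathbf P_x(\tau_{B(x,r)}\le t)\le Ctr^{-d_w},\qquad \inf_{|x-y|\le r}p_1(x,y)>0,\tag{2}$$

$$|P_tu(x)-P_tu(y)|\le Ct^{-d/2d_w}\big(|x-y|\,t^{-1/d_w}\big)^\theta\|u\| .\tag{3}$$

For these standard facts see [12, 8, 3] (nested fractals) and [4, 5] (carpets). The separation of cells assumed in [12] is verified in Lemma 1.

**The kinetic term.** As in [1], $\phi$ is a Bernstein function with $\phi(x)\asymp x^\beta$ on $(0,1]$ and $\phi(x)/\log x\to\infty$ at infinity. Here $0<\beta\le1$, and we put $\alpha=\beta d_w$. Write $\mathcal E^\phi(u)=\|\phi(-\mathcal L)^{1/2}u\|^2$.

**The potential.** The sites form a set $\Gamma\subset X$ with boundedly many points in each unit ball. We assume $\#(\Gamma\cap Q)/\mu(Q)\to\rho>0$ as $n\to\infty$, uniformly over $n$-cells $Q$. The vertex set used in [1] qualifies; on the gasket $\rho=3/2$. We assume $F(0)<1$ and $F(s)>0$ for $s>0$. On $W\ge0$ we impose two conditions.

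**(W1)** $\displaystyle w_+:=\sup_v\int W(\cdot,v)<\infty$ and $\displaystyle w_-:=\lim_{m\to\infty}\inf_v\int_{B(v,m)}W(\cdot,v)\wedge m>0$.

**(W2)** Either $W$ has finite range, or $\mathbb E\xi_v<\infty$ and $\sup_x\sum_{|v-x|>r}W(x,v)=o(r^{-\alpha})$.

The hypotheses of the main theorem of [1] imply all of these.

**The IDS.** Let $H_n$ be the operator of the form $\mathcal E^\phi(u)+\int Vu^2$ on functions vanishing off $K_n$. Let $\underline N(\lambda)$ and $\overline N(\lambda)$ be the lower and upper limits of

$$\mu(K_n)^{-1}\,\mathbb E\,\#\{\text{eigenvalues of }H_n\text{ in }[0,\lambda]\}.$$

Whenever the IDS exists, $\overline N(\lambda)\le\mathcal N(\lambda)\le\underline N(\lambda')$ for all $\lambda'>\lambda$, so the theorems below hold for $\mathcal N$. Section 8 gives an existence result that needs no labeling.

### 1.3 New results

Let $\mathcal D_R$ be the set of $f$ with $\|f\|=1$ that vanish within distance $R$ of $\partial X$. Define

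$$I_w^R(\lambda)=\inf\Big\{\rho\!\int G(q):\ f\in\mathcal D_R,\ q:X\to[0,\infty],\ \mathcal E^\phi(f)+\rho w\!\int qf^2\le\lambda\Big\},$$

with $0\cdot\infty=0$, and put $I_w=\sup_RI_w^R$. We call $\rho\int G(q)$ the *cost* of $q$.

**Theorem A.** For every $\varepsilon\in(0,1)$ and all sufficiently small $\lambda$,

$$(1-\varepsilon)I_{w_-}\big((1+\varepsilon)\lambda\big)\le-\log\overline N(\lambda)\le-\log\underline N(\lambda)\le(1+\varepsilon)I_{w_+}\big((1-\varepsilon)\lambda\big).$$

Moreover, for each $w>0$ and small $\lambda$,

$$c\lambda^{-d/\alpha}G(C\lambda)\le I_w(\lambda)\le C\lambda^{-d/\alpha}G(c\lambda).\tag{4}$$

In particular, (1) holds without planarity, good labeling, finite ramification, finite range or continuity of $F$.

**Theorem B.** Suppose that $\phi(x)\sim\phi_0(x):=c_0x^\beta$ as $x\to0$, and that $G$ is regularly varying at $0$ with index $-\kappa\le0$. If $\kappa>0$, suppose also that $w_-=w_+$. Then there is a continuous, positive, $\alpha\log L$-periodic function $\Phi$ such that, for $N=\underline N$ and $N=\overline N$,

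$$-\log N(\lambda)=\big(\Phi(\log\lambda)+o(1)\big)\,\lambda^{-d/\alpha}G(\lambda)\qquad(\lambda\to0).$$

If $\kappa=0$, then $\Phi(\log\lambda)=\rho\lambda^{d/\alpha}\mathfrak v(\lambda)$, where $\mathfrak v$ is the Faber–Krahn profile

$$\mathfrak v(\lambda)=\sup_R\,\inf\{\mu(f\ne0):f\in\mathcal D_R,\ \mathcal E^{\phi_0}(f)\le\lambda\}.$$

The case $\kappa=0$ includes every law with an atom at $0$ and every law with $F(s)\asymp s^p$. In this case $\Phi$ depends on neither $W$ nor $F$.

**Theorem C.** Let $X$ be the Sierpiński gasket or the Vicsek set, and let $\beta=1$ and $\kappa=0$ in Theorem B. Then $\Phi$ is not constant. Hence $\lambda^{d/\alpha}\log N(\lambda)/G(\lambda)$ has no limit as $\lambda\to0$.

The case $\beta=1$ covers the Laplacian and the massive relativistic operators of [1]. I do not prove non-constancy for other fractals, for $\beta<1$, or for $\kappa>0$.

The formula for $I_w$ is a form of Lifshitz's optimal fluctuation principle. Smoothing and truncation in this context go back to [7] and [6]. We combine them with the IMS localization formula, which replaces the reflected processes and Temple's inequality of [1]. Theorem C uses a covering of a compact fractafold by the gasket, a notion due to Strichartz [17].

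## 2. Preliminaries

Throughout, $\ell=\lambda^{-1/\alpha}$. Write $\phi(x)=b_0x+\int(1-e^{-tx})\Pi(dt)$. Then

$$\mathcal E^\phi(u)=b_0\mathcal E(u)+\int\langle u-P_tu,u\rangle\,\Pi(dt),\qquad \int(1\wedge tx)\,\Pi(dt)\le2\phi(x).\tag{5}$$

The maps $u\mapsto|u|$ and $u\mapsto(u-\delta)_+$ do not increase $\mathcal E^\phi$.

By (2) and subordination, the kernel of $e^{-t\phi(-\mathcal L)}$ is at most $C\int_0^\infty x^{d/d_w-1}e^{-t\phi(x)}dx<\infty$. It dominates the kernel of $e^{-tH_n}$. So $H_n$ has discrete spectrum, and its orthonormal eigenfunctions $e_j$ satisfy

$$\sum_{\lambda_j\le1}e_j(x)^2\le C.\tag{6}$$

Also, (2) and Cauchy–Schwarz give

$$|P_tu(x)|^2\le Ct^{-d/d_w}(1\wedge tr^{-d_w})\|u\|^2,\qquad r=\operatorname{dist}(x,\{u\ne0\}).\tag{7}$$

**Lemma 1 (copies).** There is $C_1$ with the following property. If $\operatorname{dist}(x,\partial X)\ge C_1r$, then for some $n$ with $L^n\le C_1r$ the interior of every $n$-cell contains a ball that is a translate of $B(x,r)$, with the same cell structure.

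*Proof.* Two intersecting $k$-cells differ by a vector in $L^k\Xi$, where $\Xi$ is a fixed finite set. Given two disjoint $k$-cells, consider their last pair of disjoint ancestors. The parents of that pair intersect, so up to scaling and translation there are finitely many such pairs. Hence disjoint $k$-cells are at distance at least $cL^k$.

Take the least $k$ with $cL^k\ge r$, and a $k$-cell $Q\ni x$. The *star* of $Q$ is the union of the $k$-cells meeting $Q$. It contains $B(x,r)$, and it misses $\partial X$ if $C_1$ is large. Up to translation there are finitely many stars of $0$-cells missing $\partial X$, and some $K_j^\circ$ contains a representative of each. So the star of $Q$ occurs as a star in the interior of every $(k+j)$-cell. ∎

For open $O$, let $\mathcal E_O^\phi$ be defined like $\mathcal E^\phi$ from Brownian motion killed on leaving $O$.

**Lemma 2 (locality).** If $u$ vanishes within distance $r$ of $X\setminus O$, then $\mathcal E^\phi(u)$ and $\mathcal E^\phi_O(u)$ differ by at most $C\phi(r^{-d_w})\|u\|^2$.

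*Proof.* The drift terms in (5) agree. The kernel $p_t-p_t^O$ is nonnegative and symmetric, and its row integrals on $\{u\neq0\}$ are at most $1\wedge Ctr^{-d_w}$. Apply the Schur test and (5). ∎

**Cutoff functions.** For $t=cr^{d_w}$ with $c$ small, put $\chi_{x,r}=(3P_t1_{B(x,2r)}-1)_+\wedge1$. By (2), it equals $1$ on $B(x,r)$ and vanishes off $B(x,3r)$. Also $\mathcal E(\chi_{x,r})\le Cr^{d-d_w}$.

**Small sets.** There is $c>0$ such that, for small $\lambda$,

$$\|f\|=1,\quad\mathcal E^\phi(f)\le\lambda,\quad\mu(S)\le c\ell^d\quad\Longrightarrow\quad\int_Sf^2\le\tfrac14.\tag{8}$$

Indeed, let $s=(a\ell)^{d_w}$. Concavity gives $1\wedge sx\le\phi(x)/\phi(1/s)$, so $\|f-P_sf\|^2\le Ca^\alpha$. By (7), $\|1_SP_sf\|^2\le C(a\ell)^{-d}\mu(S)$. Choose $a$ small, then $c$.

**Proof of (4).** If $(f,q)$ is admissible, then $S=\{q\le2\lambda/(\rho w)\}$ has $\int_Sf^2\ge\frac12$. So $\mu(S)>c\ell^d$ by (8), which gives the lower bound.

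For the upper bound, let $f$ be the normalization of $\chi_{x,b\ell}$, with $x$ far from $\partial X$. By Jensen's inequality, $\mathcal E^\phi(f)\le\phi(\mathcal E(f))\le\lambda/2$ for a large constant $b$. Take $q=\lambda/(2\rho w)$ on $B(x,3b\ell)$ and $q=\infty$ elsewhere. ∎

Since $F(0)<1$, (4) gives $c\ell^d\le I_w(\lambda)<\infty$ for small $\lambda$.

## 3. Regularization

Call $f$ *$A$-regular* if $\|f\|=1$, $\operatorname{diam}\operatorname{supp}f\le A\ell$, and

$$0\le f\le A\ell^{-d/2},\qquad|f(x)-f(y)|\le A\ell^{-d/2}(|x-y|/\ell)^\theta .$$

In this section $\tilde\phi$ is a Bernstein function with $\tilde\phi\sim\phi$ at $0$. Theorem A needs only $\tilde\phi=\phi$.

**Lemma 3.** Given $\varepsilon\in(0,1)$ and $M$, there is $A$ such that the following holds for small $\lambda$. Suppose $0\le U\le M\lambda$, $\|u\|=1$ and $E:=\mathcal E^\phi(u)+\int Uu^2\le2\lambda$. Then there is an $A$-regular $f$, supported within $A\ell$ of $\{u\ne0\}$, with

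$$\mathcal E^{\tilde\phi}(f)+\int Uf^2\le E+\varepsilon\lambda .$$

*Proof.* We may assume $u\ge0$. We choose a small $a$, then a large $b$, then a small $\delta$, all independent of $\lambda$. Put

$$s=(a\ell)^{d_w},\qquad\psi(x)=\phi\big((1-e^{-sx})/s\big).$$

Then $\psi\le\phi$ is a bounded Bernstein function. Its Lévy measure $\Pi_\psi$ has mass $\phi(1/s)\asymp a^{-\alpha}\lambda$. By concavity of $\phi$,

$$e^{-sx}\phi(x)\le\phi(xe^{-sx})\le\psi(x),\qquad(1-e^{-sx/2})^2\le1-e^{-sx}\le\psi(x)/\phi(1/s).\tag{9}$$

*Localization.* Take a quadratic partition of unity $\sum_z\varphi_z^2=1$ of $\mathbb R^D$ at scale $b^2\ell$, with $\varphi_z\ge0$. Then

$$k(x,y):=\tfrac12\sum_z(\varphi_z(x)-\varphi_z(y))^2\le Cb^{-2}+1_{\{|x-y|\ge b\ell\}}.$$

By (5), the Schur test and (2),

$$\sum_z\mathcal E^\psi(\varphi_zu)-\mathcal E^\psi(u)=\int\Pi_\psi(dt)\iint p_t(x,y)k(x,y)u(x)u(y)\le C(a^{-\alpha}b^{-2}+b^{-\alpha})\lambda .$$

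For large $b$ this is at most $\varepsilon\lambda/2$. Since $\sum_z\|\varphi_zu\|^2=1$, some $u_1=\varphi_zu/\|\varphi_zu\|$ satisfies

$$\mathcal E^\psi(u_1)+\int Uu_1^2\le E+\varepsilon\lambda/2.$$

*Smoothing.* Put $u_2=P_{s/2}u_1$. By (9), $\mathcal E^\phi(u_2)\le\mathcal E^\psi(u_1)$ and $\|u_2-u_1\|^2\le Ca^\alpha$. For every $\eta>0$ we have $\tilde\phi(x)-\phi(x)\le\eta x^\beta+C_\eta x^2$. Hence $\sup_x(\tilde\phi-\phi)(x)e^{-sx}\le o(\lambda)$, and so $\mathcal E^{\tilde\phi}(u_2)\le\mathcal E^\psi(u_1)+o(\lambda)$.

*Truncation.* Put $u_3=(u_2-\delta\ell^{-d/2})_+$. Then $\mathcal E^{\tilde\phi}(u_3)\le\mathcal E^{\tilde\phi}(u_2)$. Since $\mu(u_1>0)\le C(b^2\ell)^d$,

$$\gamma:=\|u_3-u_1\|\le Ca^{\alpha/2}+C\delta b^d .$$

Also $\|u_3\|\ge1-\gamma$ and $\int Uu_3^2\le\int Uu_1^2+2M\lambda\gamma$. So $f=u_3/\|u_3\|$ satisfies the energy bound if $a$ and $\delta$ are small. Regularity and the support condition follow from (3) and (7). ∎

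The next lemma removes a truncation of the potential at small relative cost, whatever $G$ is.

**Lemma 4.** Given $\sigma>0$ and $\varepsilon\in(0,1)$, there are $M,A$ such that the following holds for small $\lambda$. Suppose $\|u\|=1$, $q:X\to[0,\infty]$, and

$$E:=\mathcal E^\phi(u)+\sigma\int(q\wedge M\lambda)u^2\le2\lambda .$$

Then there exist

- an $A$-regular $f$, supported within $A\ell$ of $\{u\neq0\}$, and
- a function $q':X\to[\lambda/A,A\lambda]\cup\{\infty\}$, finite within distance $\ell/A$ of $\operatorname{supp}f$,

such that

$$\mathcal E^{\tilde\phi}(f)+\sigma\int q'f^2\le E+\varepsilon\lambda,\qquad\int G(q')\le(1+\varepsilon)\int G(q).$$

Here $G\ge0$ may be any nonincreasing function with $G(\infty)=0$.

*Proof.* Let $\eta$ be small. Put $M=3/(\sigma\eta^4)$ and $\hat q=(q\vee\eta\lambda)\wedge M\lambda$. Lemma 3 gives a regular $f_0$ with

$$\mathcal E^{\tilde\phi}(f_0)+\sigma\int\hat qf_0^2\le E+(1+\sigma)\eta\lambda\le3\lambda .$$

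Let $S=\{q<M\lambda,\ f_0>0\}$. Then $\int_{S^c}f_0^2\le\eta^4$ and $0<\mu(S)\le C_\eta\ell^d$. Put

$$\delta=\eta\,\mu(S)^{-1/2},\qquad S'=S\cup\{f_0>\delta\},\qquad f_1=(f_0-2\delta)_+ .$$

Chebyshev's inequality gives $\mu(S'\setminus S)\le\eta^2\mu(S)$. Splitting into $S$ and $S^c$ gives $\|f_1-f_0\|\le2\eta+\eta^2$.

Take $f=f_1/\|f_1\|$, with $q'=\hat q$ on $S'$ and $q'=\infty$ elsewhere. The energy bound holds for small $\eta$. Since $\delta\ge c_\eta\ell^{-d/2}$, the Hölder bound shows that $S'$ contains the $\ell/A$-neighbourhood of $\operatorname{supp}f$ for large $A$.

Finally, $q'\ge q$ on $S$, and

$$\int_{S'\setminus S}G(q')=G(M\lambda)\,\mu(S'\setminus S)\le\eta^2\int_SG(q).\qquad∎$$

In the next two sections, *blocks* are the $k$-cells with $L^k\le\ell^{1/2}<L^{k+1}$. Assign each site to one block containing it. Let $\Gamma_Q$ be the set of sites assigned to $Q$, and let $n_Q=\#\Gamma_Q$. Since $\mu(\partial K)=0$, we have $n_Q=(\rho+o(1))\mu(Q)$ uniformly as $\lambda\to0$.

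## 4. Theorem A: the upper bound on $\overline N$

Fix $\varepsilon<1/10$, put $\sigma=\rho w_-$, and take $M$ from Lemma 4. Choose $m$ so that $W_m=(W\wedge m)1_{\{|x-v|<m\}}$ satisfies $\int W_m(\cdot,v)\ge(1-\varepsilon)w_-$ for all $v$.

Fix $\vartheta\in(F(0)^\varepsilon,1)$. By the entropy bound for binomial sums, there is $\eta\in(0,\varepsilon)$ with

$$\sum_{j\le\eta n}\binom nj\vartheta^{\,n-j}\le1\qquad\text{for all }n.\tag{10}$$

Put $\zeta_v=\xi_v\wedge(M\lambda/\eta)$ and $U=\sum_v\zeta_vW_m(\cdot,v)$. Then $U\le V$ and $U\le C\lambda$. Constants may now depend on $\varepsilon$.

**Step 1: a random profile.** Let $\bar\zeta_Q$ be the mean of $\zeta_v$ over $\Gamma_Q$. Call $Q$ *low* if $\bar\zeta_Q<M\lambda$.

- On a low block, let $q$ take the values $\zeta_v$, $v\in\Gamma_Q$, on $n_Q$ sets of equal measure. Put $Y_Q=\sum_{v\in\Gamma_Q}G(\zeta_v)$.
- On any other block, put $q=\infty$ and $Y_Q=0$.

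For small $\lambda$, every block satisfies

$$\rho\int_QG(q)\le(1+\varepsilon)Y_Q,\qquad\int_Q(q\wedge M\lambda)\le\mu(Q)\bar\zeta_Q .$$

If $f$ is $A$-regular, then $f^2$ oscillates by $o(\ell^{-d})$ on sets of diameter $O(\ell^{1/2})$, and only $O(\ell^d)$ sites contribute to $\int Uf^2$. Hence, uniformly in $f$ and in the $\xi_v$,

$$\int Uf^2\ge(1-\varepsilon)w_-\sum_Qn_Q\bar\zeta_Q\sup_Qf^2-o(\lambda)\ge(1-\varepsilon)\sigma\int(q\wedge M\lambda)f^2-o(\lambda).\tag{11}$$

**Step 2: an exponential moment.** In a low block, fewer than $\eta n_Q$ sites have $\xi_v\ge M\lambda/\eta$, and these sites contribute the smallest terms of $Y_Q$. Thus

$$(1-\varepsilon)Y_Q\le\sum_{v\in\Gamma_Q:\ \xi_v<M\lambda/\eta}G(\xi_v).$$

Since $\mathbb P(F(\xi)\le t)\le t$, the variable $e^{(1-\varepsilon)G(\xi)}=F(\xi)^{\varepsilon-1}$ is integrable. By dominated convergence,

$$\mathbb E\big[e^{(1-\varepsilon)G(\xi)};\ \xi<M\lambda/\eta\big]\to F(0)^\varepsilon<\vartheta\qquad(\lambda\to0).$$

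Sum over the possible sets of sites with $\xi_v\ge M\lambda/\eta$ and use (10). For small $\lambda$ this gives

$$\mathbb E\,e^{(1-\varepsilon)^2Y_Q}\le2.\tag{12}$$

**Step 3: low eigenfunctions charge a rare set.** Let $A$ serve both for Lemma 4 and for Lemma 3 with potentials bounded by $(C+4)\lambda$. Let $Y(x)$ be the sum of $Y_Q$ over the blocks meeting $B(x,2A\ell)$. For any $R$, put

$$\Theta=(1+\varepsilon)^{-2}I_{w_-}^R\big((1+5\varepsilon)\lambda\big),\qquad\mathcal B=\{Y\ge\Theta\}\cup\{\operatorname{dist}(\cdot,\partial X)\le R+2A\ell\}.$$

We claim that every normalized eigenfunction $u$ of $H_n$ with eigenvalue at most $\lambda$ has $\int_{\mathcal B}u^2>\varepsilon/4$.

Suppose not. Lemma 3, applied to $U+4\lambda1_{\mathcal B}$, gives an $A$-regular $f$ with

$$\mathcal E^\phi(f)+\int(U+4\lambda1_{\mathcal B})f^2\le(1+2\varepsilon)\lambda .$$

So $\operatorname{supp}f$ contains a point $x\notin\mathcal B$. Let $q_x=q$ on $B(x,2A\ell)$ and $q_x=\infty$ elsewhere. By (11),

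$$\mathcal E^\phi(f)+\sigma\int(q_x\wedge M\lambda)f^2\le(1+4\varepsilon)\lambda .$$

Lemma 4 now gives a pair admissible for $I^R_{w_-}((1+5\varepsilon)\lambda)$. Its cost is at most $(1+\varepsilon)^2Y(x)<(1+\varepsilon)^2\Theta$. This contradicts the definition of $\Theta$ and proves the claim.

**Step 4: counting.** By the claim and (6), $H_n$ has at most $C\mu(\mathcal B\cap K_n)$ eigenvalues in $[0,\lambda]$. A fixed neighbourhood of $\partial X$ fills a vanishing proportion of $K_n$. Each $Y(x)$ is a sum of $O(\ell^{d/2})$ independent terms, so (12) and Markov's inequality give

$$\overline N(\lambda)\le C\sup_x\mathbb P(Y(x)\ge\Theta)\le\exp\big(C\ell^{d/2}-(1-\varepsilon)^2\Theta\big).$$

Neither $C$ nor the required smallness of $\lambda$ depends on $R$. Let $R\to\infty$ and use $I_{w_-}((1+5\varepsilon)\lambda)\ge c\ell^d$. Since $\varepsilon$ is arbitrary, the first inequality of Theorem A follows.

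## 5. Theorem A: the lower bound on $\underline N$

Fix $\varepsilon<1/10$, and put $\sigma=\rho w_+$ and $I=I_{w_+}((1-5\varepsilon)\lambda)$. Apply Lemma 4 to a nearly optimal pair with $R=\ell^3$. We obtain $(f,q')$ as in that lemma, with

$$\mathcal E^\phi(f)+\sigma\int q'f^2\le(1-4\varepsilon)\lambda,\qquad\rho\int G(q')\le(1+\varepsilon)^2I .$$

Take $x\in\operatorname{supp}f$. By Lemma 1, for some $n$ with $L^n\le C_1\ell^2$ every $n$-cell contains a copy $B_j$ of $B(x,\ell^2)$ in its interior. Transport $(f,q')$ to $(f_j,q_j)$ on $B_j$.

The $B_j$ are disjoint open sets, so the killed generator on $\bigcup_jB_j$ is a direct sum. Two applications of Lemma 2 give

$$\mathcal E^\phi\Big(\sum_jc_jf_j\Big)\le\big(\mathcal E^\phi(f)+C\lambda^2\big)\sum_jc_j^2 .$$

Call $j$ *good* if $\int Vf_j^2\le\sigma\int q_jf_j^2+3\varepsilon\lambda$. On the span of the good $f_j$, the Rayleigh quotient of $H$ is at most $\lambda$. By the min–max principle,

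$$\underline N(\lambda)\ge c\,\ell^{-2d}\inf_j\mathbb P(j\text{ is good}).\tag{13}$$

Fix $j$ and a small constant $\delta<1/(2A)$. On each block $Q$ within distance $\delta\ell$ of $\operatorname{supp}f_j$ we have $q_j\le A\lambda$. Let $q^*:(0,1]\to[0,A\lambda]$ be the increasing rearrangement of $q_j$ on $Q$, with respect to normalized measure. Give the sites $v\in\Gamma_Q$ the thresholds $t_v=q^*(i/n_Q)$, $i=1,\dots,n_Q$. By monotonicity,

$$\sum_{v\in\Gamma_Q}G(t_v)\le\frac{n_Q}{\mu(Q)}\int_QG(q_j),\qquad\sum_{v\in\Gamma_Q}t_v\le\frac{n_Q}{\mu(Q)}\int_Qq_j+A\lambda .$$

Let $\mathcal A$ be the event that $\xi_v\le t_v$ at all these sites. The first inequality gives $\mathbb P(\mathcal A)\ge e^{-(1+\varepsilon)^3I}$.

Split $W(y,v)$ according to whether $|y-v|\le\delta\ell$. On $\mathcal A$, the near part contributes to $\int Vf_j^2$ at most

$$w_+\sum_vt_v\sup_{|y-v|\le\delta\ell}f_j(y)^2\le\sigma\int q_jf_j^2+C_A\delta^\theta\lambda+o(\lambda).$$

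Here we used the second inequality and the regularity of $f_j$. Choose $\delta$ with $C_A\delta^\theta\le\varepsilon$.

The far part vanishes for small $\lambda$ if $W$ has finite range. Otherwise $\mathbb E[\xi_v\mid\mathcal A]\le\mathbb E\xi_v$, so by (W2) its conditional mean is $o(\ell^{-\alpha})=o(\lambda)$. Hence $\mathbb P(j\text{ is good}\mid\mathcal A)\ge\frac12$.

By (13), $-\log\underline N(\lambda)\le(1+\varepsilon)^3I+O(\log\ell)$. Since $I\ge c\ell^d$, Theorem A is proved. ∎

## 6. Proof of Theorem B

Let $G_\kappa(s)=s^{-\kappa}$ if $\kappa>0$, and let $G_0=1_{[0,\infty)}$. Define $J$ like $I_w$, with $(\phi_0,G_\kappa)$ in place of $(\phi,G)$. For $\kappa=0$ we have $J=\rho\mathfrak v$, whatever $w$ is. So in all cases $J$ is the same for $w=w_-$ and $w=w_+$.

Self-similarity gives $J(L^{-\alpha}\lambda)=L^{d+\alpha\kappa}J(\lambda)$, and the proof of (4) gives $0<J<\infty$. Therefore

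$$\Phi(\log\lambda):=\lambda^{d/\alpha+\kappa}J(\lambda)$$

is positive and periodic.

By regular variation, $G(s)\sim\lambda^\kappa G(\lambda)G_\kappa(s)$ uniformly for $s\in[\lambda/A,A\lambda]$. Apply Lemma 4 from $\phi_0$ to $\phi$ and from $\phi$ to $\phi_0$, and let $R\to\infty$. For small $\lambda$ we get

$$I_w((1+\varepsilon)\lambda)\le(1+\varepsilon)^2\lambda^\kappa G(\lambda)J(\lambda),\qquad\lambda^\kappa G(\lambda)J((1+\varepsilon)\lambda)\le(1+\varepsilon)^2I_w(\lambda).$$

If $J$ is continuous, then $\log\Phi$ is uniformly continuous, and these inequalities together with Theorem A prove Theorem B. Since $J$ is monotone, it remains to exclude jumps. By scaling we may work near a fixed small $\lambda$.

**The case $\kappa>0$.** A pair of bounded cost has $\mu(q\le\eta)\le C\eta^\kappa$. By (8), $\int qf^2\ge c>0$. Replacing $q$ by $(1-t)q$ lowers the energy by at least $c\rho wt$ and multiplies the cost by $(1-t)^{-\kappa}$. So $J$ has no jumps.

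**The case $\kappa=0$.** We may take $c_0=1$. By the next lemma, for each $\varepsilon>0$ there is $\delta>0$ with $\mathfrak v(\lambda-\delta/2)\le\mathfrak v(\lambda+\delta/2)+\varepsilon$. This finishes the proof.

**Lemma 5.** Fix $m,\varepsilon>0$ and a compact interval in $(0,\infty)$. There are $\delta,R_0>0$ with the following property. Suppose that $f\ge0$, $\|f\|=1$, $\mu(f>0)\le m$, and that $E=\mathcal E^{\phi_0}(f)$ lies in the interval. Then there is a normalized $f'$, supported within $R_0$ of $\{f>0\}$, with

$$\mu(f'\ne0)\le\mu(f>0)+\varepsilon,\qquad\mathcal E^{\phi_0}(f')\le E-\delta .$$

*Proof.* All constants are uniform in $f$. Let $\mathfrak b=\mathcal E^{\phi_0}-E\langle\cdot,\cdot\rangle$, $g=P_1f$ and $x_0=E^{1/\beta}$. Let $\nu$ be the spectral measure of $f$ for $-\mathcal L$. Since $\mathfrak b(f,f)=0$,

$$\mathfrak b(f,g)=\int(x^\beta-x_0^\beta)(e^{-x}-e^{-x_0})\,\nu(dx)\le-c\|g-e^{-x_0}f\|^2\le-c\|g1_{\{f=0\}}\|^2 .$$

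We bound the last norm from below. Markov's inequality for $\nu$ gives $\langle f,P_1f\rangle\ge c$. By (2) and the Schur test, $\iint_{|x-y|<r}f(x)f(y)\ge c$ for a large fixed $r$. Every ball of a sufficiently large fixed radius meets $\{f=0\}$ in measure at least $1$. So the lower bound in (2) gives

$$\int_{\{f=0\}}p_1(x,z)p_1(y,z)\,d\mu(z)\ge c\qquad\text{for }|x-y|<r.$$

Hence $\|g1_{\{f=0\}}\|^2\ge c$, and $\mathfrak b(f,g)\le-2c_1$ with $c_1>0$.

For $h=g\wedge t$ we have $\|h\|^2\le t\sqrt m$. By strong locality, $\mathcal E(h)=\mathcal E(g,h)\le\|\mathcal Lg\|\|h\|\le\|h\|$. Since $\mathcal E^{\phi_0}\le\mathcal E+\|\cdot\|^2$, for a small fixed $t$ the function $\psi=(g-t)_+$ satisfies $\mathfrak b(f,\psi)\le-c_1$.

By (7), $\psi$ is bounded and supported within bounded distance of $\{f>0\}$. Fix $r'$ such that balls of radius $3r'$ have measure at most $\varepsilon$. By (3) and $\|g\|\le1$, the set $\{g>t\}$ is covered by a bounded number of balls $B(x_j,r')$. With $\chi_j=\chi_{x_j,r'}$, write

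$$\psi=\sum_j\psi_j,\qquad\psi_j=\psi\chi_j\prod_{i<j}(1-\chi_i).$$

Each $\psi_j$ has bounded norm and energy, and $\mu(\psi_j\ne0)\le\varepsilon$. Some $j$ has $\mathfrak b(f,\psi_j)\le-c$. Take $f'$ proportional to $f+s\psi_j$, with $s>0$ small and fixed. ∎

## 7. Proof of Theorem C

Multiplying $\mathcal E$ by a constant only rescales $\lambda$. So we may take $c_0=1$ and normalize $\mathcal E$ as we like. We must show that $\lambda^{d/d_w}\mathfrak v(\lambda)$ is not constant.

### 7.1 The Sierpiński gasket

Here $d/d_w=\log3/\log5$. A harmonic function with corner values $a_i$ on a cell of side $2^{-n}$ has energy $(5/3)^n\sum_{i<j}(a_i-a_j)^2$. We use three facts about the unit cell [9, 16].

- The first two Dirichlet eigenvalues are $16.81\ldots$ and $55.88\ldots$. The ground state is rotation invariant.
- A harmonic $h$ has mean $\bar h=(a_1+a_2+a_3)/3$, and $\|h-\bar h\|^2=\mathcal E(h)/45$.
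- The Dirichlet solution of $-\mathcal LT=1$ has $\int T=\mathcal E(T)=1/18$ and $\int T^2=4/1215$.

The last values follow from self-similarity. On the subcell at corner $i$, the function $T$ is a rescaled copy of $(1-h_i)/15+T/5$, where $h_i$ is harmonic with corner values $\delta_{ij}$.

We shall prove

$$\mathfrak v(9.81)\le8/7,\qquad\mathfrak v(1/1.445)\ge7.\tag{14}$$

This suffices, because

$$\tfrac87\,(9.81)^{\log3/\log5}<5.432<5.444<7\,(1.445)^{-\log3/\log5}.$$

**The first inequality of (14).** On a unit cell far from the origin put $u=3+72T$. There $u$ has energy $288$ and $\int u^2=50+\frac1{15}$.

At each of the three corners attach a binary tree of cells. The root is the cell of side $1/8$ on the other side of the corner. Each tree cell has two children, of one quarter its side, attached at its two outer corners. The cells do not overlap, since the descendants of a tree cell stay inside the cell of twice its side that contains it.

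Let $p=9/50$. On a cell of generation $j\ge0$, let $u$ be harmonic with value $3p^j$ at the inner corner and $3p^{j+1}$ at the outer corners. Put $u=0$ elsewhere. Then $u$ is continuous. Each tree has measure $\frac1{27}\sum_j(2/9)^j=\frac1{21}$ and energy

$$\sum_{j\ge0}2^j(5/3)^{3+2j}\cdot18\,p^{2j}(1-p)^2=\tfrac{205}3 .$$

On each root the mean of $u$ is $1.36$. Hence $\mu(u\ne0)=8/7$ and

$$\frac{\mathcal E(u)}{\|u\|^2}\le\frac{288+205}{50+\frac1{15}+\frac19(1.36)^2}<9.81 .$$

**The second inequality of (14).** We show that if $u$ vanishes near $0$ and $\mu(u\ne0)\le7$, then

$$\|u\|^2\le1.4449\,\mathcal E(u).\tag{15}$$

Replacing $u$ by $(|u|-\delta)_+$ and letting $\delta\to0$, we may assume that $u\ge0$ is supported in some $K_n^\circ$.

*Step 1: passing to a compact quotient.* Let $\mathbb F_4=\{0,1,\omega,\omega^2\}$. Take four copies of $K_1$, indexed by $\gamma\in\mathbb F_4$, and label the corners of each by $1,\omega,\omega^2$. Glue corner $e$ of copy $\gamma$ to corner $e$ of copy $\gamma+e$. The resulting space $\mathcal O$ has $12$ unit cells and $18$ vertices.

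The corners of the $1$-cells of $K_n$ lie on a triangular lattice. Label the lattice point $(i,j)$ by $\omega^{i-j}$. Then every $1$-cell carries all three labels.

Form the planar graph whose nodes are the $1$-cells and whose edges are the shared corners. Its bounded faces correspond to the holes of $K_n$ surrounded by $1$-cells. Around a hole the labels run cyclically through $1,\omega,\omega^2$, so they sum to $0$. Hence the $1$-cells can be coloured by $\mathbb F_4$ so that the colours of adjacent cells differ by the label of their common corner.

Identify each $1$-cell $Q$ of colour $\gamma$ with copy $\gamma$, matching labels. On that copy put $\tilde u=(\sum_Qu|_Q^{\,2})^{1/2}$, the sum running over the cells of colour $\gamma$. An interior corner labelled $e$ belongs to two cells, with colours $\gamma$ and $\gamma+e$ for some $\gamma$. So $\tilde u$ is continuous on $\mathcal O$.

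We have $\|\tilde u\|=\|u\|$ and $\mu(\tilde u\ne0)\le7$. The triangle inequality on each edge of the approximating graphs gives $\mathcal E(\tilde u)\le\mathcal E(u)$. So it suffices to prove (15) on $\mathcal O$.

*Step 2: the cell graph.* The unit cells of $\mathcal O$ form the truncated tetrahedron graph. Its adjacency eigenvalues are $3,2,0,-1,-2$, with multiplicities $1,3,2,3,3$.

Represent the cells by the twelve vectors $v_Q$ obtained by permuting $(\pm2,\pm1,\pm1)$, with an even number of minus signs. Vectors with the same sign pattern form a triangle. The other edges join pairs such as $(2,1,1)$ and $(2,-1,-1)$. The three coordinates span the eigenspace for the eigenvalue $2$. Also $\sum v_Q=0$ and $\sum v_Qv_Q^{\mathsf T}=24\,\mathrm{Id}$.

We claim that any five distinct vectors satisfy

$$\Big|\sum v_Q\Big|^2\le54.\tag{16}$$

We have $|v|^2=6$. The product $v\cdot v'$ is $5$ within a triangle, $2$ on the other edges, and at most $-1$ otherwise.

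If the five vectors contain no triangle, there are at most two edges of each kind among them. The square is then at most $30+2(10+4-6)=46$.

Otherwise we may assume that they contain the triangle with sum $s=(4,4,4)$. Among the other nine vectors, $s\cdot v=0$ for the three permutations of $(2,-1,-1)$, whose mutual products are $-3$. For the remaining six, $s\cdot v=-8$. So $|s+v+v'|^2$ either equals $60-6$ or is at most $60+10-16$. This proves (16).

*Step 3: a dual estimate.* Let $g\in L^2(\mathcal O)$ have mean zero, and let $\bar g\in\mathbb R^{12}$ be its vector of cell means. Let $x$ be the norm of the component of $\bar g$ in the eigenspace for $2$, and let $y$ be the norm of the rest of $\bar g$. On each unit cell write $g=g_s+g_d$, where $g_s$ is the average of $g$ over the three rotations. Put $t=\|g_d\|$. Then $x^2+y^2+t^2\le\|g\|^2$.

Write $u=h+k$, where $h$ is harmonic on each unit cell and $k$ vanishes at the $18$ vertices. Then $\mathcal E(u)=\mathcal E(h)+\mathcal E(k_s)+\mathcal E(k_d)$.

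Let $\mathsf B$ be the $12\times18$ incidence matrix and $\mathbf h$ the vector of vertex values of $h$. Then

$$\mathcal E(h)=6|\mathbf h|^2-|\mathsf B\mathbf h|^2,\qquad\langle g,h\rangle=\tfrac13\,\bar g\cdot\mathsf B\mathbf h+\langle g_d,h_d\rangle .$$

The matrix $\mathsf B\mathsf B^{\mathsf T}$ is $3\,\mathrm{Id}$ plus the adjacency matrix. On mean-zero vectors its eigenvalues are therefore $\varsigma=5,3,2,1$. Expand in singular vectors and apply Cauchy–Schwarz with the weights $\varsigma/(9(6-\varsigma))$. Together with $\|h_d\|^2=\mathcal E(h)/45$, this gives

$$|\langle g,h\rangle|\le\Big(\sqrt{\tfrac59x^2+\tfrac19y^2}+\tfrac t{\sqrt{45}}\Big)\sqrt{\mathcal E(h)} .$$

Next, $\mathcal E(k_s)\ge16.8\|k_s\|^2$. Since $k_d$ is orthogonal to the Dirichlet ground state of each cell, $\mathcal E(k_d)\ge55.8\|k_d\|^2$. Hence $\langle g,u\rangle^2\le\Lambda(g)\,\mathcal E(u)$, where

$$\Lambda(g)=\Big(\sqrt{\tfrac59x^2+\tfrac19y^2}+\tfrac t{\sqrt{45}}\Big)^2+\frac{\|g\|^2-t^2}{16.8}+\frac{t^2}{55.8}.$$

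The inequalities $(a+b)^2\le\frac{27}{26}a^2+27b^2$ and $(a+b)^2\le\frac{10}9a^2+10b^2$ give, respectively,

$$\Lambda(g)\le0.6365\,\|g\|^2,\qquad\Lambda(g)\le0.677\,x^2+0.241\,(\|g\|^2-x^2).\tag{17}$$

*Step 4: two choices of $g$.* First take $g=u-\frac1{12}\int u$. The first bound in (17) gives

$$\|u\|^2-\tfrac1{12}\Big(\int u\Big)^2\le0.6365\,\mathcal E(u).$$

Next choose $S\subset\{u=0\}$ with $\mu(S)=5$, and take $g=1_S-\frac5{12}$. Then $\|g\|^2=\frac{35}{12}$ and $\langle g,u\rangle=-\frac5{12}\int u$.

The vector $(\mu(S\cap Q))_Q$ is a convex combination of indicators of five-element sets. So (16) gives $x^2\le54/24=9/4$. By (17),

$$\Lambda(g)\le0.677\cdot\tfrac94+0.241\cdot\tfrac23<1.684 .$$

Thus

$$\tfrac1{12}\Big(\int u\Big)^2\le\tfrac{12}{25}\cdot1.684\,\mathcal E(u)\le0.8084\,\mathcal E(u).$$

Adding the two estimates proves (15).

### 7.2 The Vicsek set

Here $d/d_w=\log5/\log15$. The space is a tree, and $\mathcal E(u)=\int|u'|^2$ with respect to arc length. Give the diagonal of a unit cell length $1$. The centre $o$ of a cell cuts it into four quarters.

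Let $D_c$ and $D_o$ be the mean tree distances in a unit cell from a corner and from $o$. By self-similarity,

$$D_c=\tfrac7{15}+\tfrac13D_c,\qquad D_o=\tfrac1{15}D_o+\tfrac45\big(\tfrac16+\tfrac13D_c\big).$$

So $D_o=12/35$. Cauchy–Schwarz along the arcs from $o$, applied in each quarter, gives $\int_Q(u-u(o))^2\le\frac3{35}\mathcal E_Q(u)$ on every unit cell $Q$.

If $\mu(u\ne0)\le3/5$, then $(\int_Qu)^2\le\frac35\int_Qu^2$, so $\frac25\int_Qu^2\le\frac3{35}\mathcal E_Q(u)$. Summing over cells gives $\mathcal E(u)\ge\frac{14}3\|u\|^2$. Hence $\mathfrak v(4.66)\ge3/5$.

Now take a $1$-cell far from the origin that has a corner attached to no other $1$-cell. Let $u$ rise linearly from $0$ to $1$ along the segment from the centre of this $1$-cell to the centre of the unit cell at that corner. Let $u$ be locally constant off the segment. Then $\mathcal E(u)=1$, $\|u\|^2\ge3/4$ and $\mu(u\ne0)=5/4$. Hence $\mathfrak v(4/3)\le5/4$.

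Finally,

$$\tfrac54(4/3)^{\log5/\log15}<1.49<\tfrac35(4.66)^{\log5/\log15}.$$

This completes the proof of Theorem C. ∎

## 8. Existence of the IDS without good labeling

**Proposition D.** In the setting of §1.2, suppose that $W(x,v)=W_0(x-v)$. Suppose also that $\Gamma\cap Q^\circ$ is the translate of $\Gamma\cap K_k^\circ$ for every $k$-cell $Q$ with $k\ge0$, as is true of the vertex set. Then the normalized eigenvalue counting measures of $H_n$ converge vaguely, in probability, to a nonrandom measure.

*Proof.* Fix $t>0$ and let $S$ be the subordinator of $\phi$. Define a measure $\mathbf m_x$ by choosing $S$, then a Brownian bridge $Z$ from $x$ to $x$ of duration $S_t$, with weight $p_{S_t}(x,x)$. Its mass is bounded uniformly in $x$. By the Feynman–Kac formula,

$$\operatorname{Tr}e^{-tH_n}=\int_{K_n}\mathbf m_x\Big[e^{-\int_0^tV(Z_{S_s})ds};\ Z_{S_s}\in K_n\text{ for }s\le t\Big]d\mu(x).$$

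By (2) and time reversal, the bridges leaving $B(x,r)$ have mass at most $C\,\mathbf E[S_t^{-d/d_w}(1\wedge S_tr^{-d_w})]$. This tends to $0$ as $r\to\infty$.

For a $k$-cell $Q$, let $T_Q$ be the same integral over $x\in Q$, keeping only the bridges that stay in $Q^\circ$ and the sites in $Q^\circ$. For fixed $k$, the $T_Q$ are bounded and i.i.d.

Suppose that $B(x,3r)\subset Q^\circ\subset K_n$ and that the bridge stays in $B(x,r)$. By (W2), the two integrands then differ in mean by $o(1)$ as $r\to\infty$. For fixed $r$, the proportion of $x\in Q$ with $B(x,3r)\not\subset Q^\circ$ tends to $0$ as $k\to\infty$, uniformly in $Q$. Therefore

$$\lim_{k\to\infty}\ \sup_{n\ge k}\ \mu(K_n)^{-1}\,\mathbb E\Big|\operatorname{Tr}e^{-tH_n}-\sum_{Q\subset K_n}T_Q\Big|=0 .$$

By the law of large numbers, $\mu(K_n)^{-1}\operatorname{Tr}e^{-tH_n}$ converges in $L^1$ to a constant. The continuity theorem for Laplace transforms completes the proof. ∎
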